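\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\Large\bf Exactly four conditions decide CP conservation with Majorana neutrinos for all masses and mixing angles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}

\begin{abstract}
For three Majorana neutrinos, sets of three or four vanishing weak-basis invariants are known to imply leptonic CP conservation when the masses and mixing angles are suitably restricted. We determine the number of conditions when there is no restriction at all. We construct four explicit CP-odd polynomial invariants that vanish together if and only if CP is conserved. They apply to any mixing and to any neutrino and charged-lepton masses, including degenerate and vanishing ones. We also prove that no three CP-odd invariants have this property, even if arbitrary continuous functions are admitted and the charged-lepton masses are fixed at their measured values. The minimal number is therefore exactly four.
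\end{abstract}

\section{Introduction}\label{sec:intro}

The masses and mixing of three charged leptons and three Majorana neutrinos are encoded in
\begin{equation}
-{\cal L}_{\rm mass}=\overline{l_{\rm L}}\,M_l\,l_{\rm R}+\frac12\,\overline{\nu_{\rm L}}\,M_\nu\,\nu_{\rm L}^{\rm C}+{\rm h.c.}
\end{equation}
We abbreviate $H\equiv M_lM_l^\dagger$ and $M\equiv M_\nu=M^{\rm T}$, and write $H_\nu\equiv MM^\dagger$ and $G\equiv MH^*M^\dagger$. A weak-basis (WB) transformation acts as $H\to UHU^\dagger$ and $M\to UMU^{\rm T}$, with $U$ unitary. CP is conserved if and only if some unitary matrix $W$ satisfies~\cite{BLR}
\begin{equation}\label{eq:CP}
W^\dagger HW=H^*\;,\qquad W^\dagger MW^*=M^*\;,
\end{equation}
where a conventional sign in the second relation can be absorbed by $W\to\ii W$. In particular, CP is conserved if $H$ and $M$ are both real in some WB.

A real WB invariant ${\cal F}$ is CP-odd if ${\cal F}(H^*,M^*)=-{\cal F}(H,M)$. By Eq.~(\ref{eq:CP}), it then vanishes whenever CP is conserved. We call a set of CP-odd invariants \emph{complete} if their simultaneous vanishing is also sufficient for CP conservation. Only CP-odd invariants are counted, since otherwise any set could be replaced by a single sum of squares.

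The best-known sets are drawn from the following quantities (${\cal I}_1$ and ${\cal I}_3$ are purely imaginary):
\begin{align}
{\cal I}_1&=\Tr\,[H_\nu,H]^3\;, & {\cal I}_2&=\im\Tr(HH_\nu G)\;, & {\cal I}_3&=\Tr\,[G,H]^3\;,\nonumber\\
\widehat{\cal I}_2&=\im\Tr(HH_\nu^2G)\;, & \widehat{\cal I}_3&=\im\Tr(HH_\nu^2GH_\nu)\;, & \widehat{\cal I}_4&=\im\Det(G+HH_\nu)\;.\label{eq:old}
\end{align}
Branco, Lavoura and Rebelo~\cite{BLR} gave the set $\{{\cal I}_2,\widehat{\cal I}_2,\widehat{\cal I}_3,\widehat{\cal I}_4\}$ for nonzero and non-degenerate masses. Dreiner \emph{et al.}~\cite{Dreiner} proposed $\{{\cal I}_1,{\cal I}_2,{\cal I}_3\}$, one invariant for each phase. Yu and Zhou~\cite{YZ1} found a counter example to that proposal and asked whether the correct number is three or four. For the observed mixing angles and mass splittings, they obtained sets of three invariants that work below a critical value of the lightest neutrino mass. They also showed that $\{{\cal I}_1,{\cal I}_2,\widehat{\cal I}_2,\widehat{\cal I}_3\}$ works for any value of that mass. Degenerate spectra have been treated with other sets, chosen separately for each case~\cite{BRS,YZ2}.

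The unrestricted problem is harder. Del Aguila and Zra{\l}ek~\cite{AZ} pointed out its difficulty for three left-handed neutrinos, and complete sets for leptonic models were then pursued by computer algebra~\cite{AAZ}. Invariant theory provides a general answer, though a long one. The ring of leptonic invariants~\cite{JM} has 34 generators, of which 15 are CP-odd~\cite{WYZ}. These 15 form a complete set, because polynomial invariants separate the orbits of a compact group. To our knowledge, no set of four has been shown to be complete on the whole parameter space, and the minimal size of such a set has not been determined.

In this paper we prove the following two statements.
\begin{itemize}
\item[\bf (A)] No three continuous CP-odd invariants are complete on the whole parameter space. This remains so if the charged-lepton masses are fixed at any three distinct values.
\item[\bf (B)] The four CP-odd polynomials defined in Eqs.~(\ref{eq:KN})--(\ref{eq:F}) below are complete on the whole parameter space.
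\end{itemize}
Sec.~\ref{sec:counter} shows that the invariants in Eq.~(\ref{eq:old}) are not complete even when taken all together, and then proves (A). Sec.~\ref{sec:new} proves (B) and gives a simpler set for distinct charged-lepton masses. Our conclusions are collected in Sec.~\ref{sec:summary}, and the algebraic identity behind (B) is derived in Appendix~\ref{app}.

\section{Counter Examples}\label{sec:counter}

We begin with an explicit example. Take
\begin{equation}\label{eq:example}
M=\Diag\{0,m_2,m_3\}\;,\qquad
H=\begin{pmatrix}h_1&\eta&\eta e^{\ii\pi/4}\\ \eta&h_2&0\\ \eta e^{-\ii\pi/4}&0&h_3\end{pmatrix},
\end{equation}
with $0<m_2<m_3$, distinct $h_i>0$ and small $\eta>0$. No two masses are degenerate. Both $H_\nu$ and $G=\Diag\{0,m_2^2h_2,m_3^2h_3\}$ are real and diagonal, so ${\cal I}_2=\widehat{\cal I}_2=\widehat{\cal I}_3=0$. Since $H_{23}=0$, we have ${\cal I}_1={\cal I}_3=0$. The first column of $G+HH_\nu$ vanishes, so $\widehat{\cal I}_4=0$ as well.

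Nevertheless CP is violated. The second relation in Eq.~(\ref{eq:CP}) forces $W$ to be diagonal with $W_{22}^2=W_{33}^2=1$. The first then requires $H_{21}H_{13}=\eta^2e^{\ii\pi/4}$ to be real or imaginary, which it is not.

A counter example in fact exists for \emph{every} choice of three invariants. The precise form of statement (A) is as follows.

\medskip
\noindent{\it Let $H$ be diagonal with distinct entries, and let $M_0=\Diag\{m_a,m_b,0\}$ with $0<m_a<m_b$. For any three continuous CP-odd WB invariants, every neighborhood of $M_0$ contains a CP-violating matrix $M$ at which all three vanish.}
\medskip

To prove this, we consider the family
\begin{equation}\label{eq:family}
M(v_1,v_2,d;\kappa)=\begin{pmatrix}m_a&\kappa&v_1\\ \kappa&m_b&v_2\\ v_1&v_2&d\end{pmatrix}
\end{equation}
with small complex parameters. Because $H$ is non-degenerate, $W$ in Eq.~(\ref{eq:CP}) must be diagonal. CP conservation therefore requires every rephasing-invariant product of elements of $M$ and $M^*$ to be real. We apply this to $M_{11}M_{22}M_{12}^{*2}$, $M_{11}M_{33}M_{13}^{*2}$, $M_{22}M_{33}M_{23}^{*2}$ and $M_{11}M_{23}^2M_{22}^*M_{13}^{*2}$. It follows that CP is violated in each of two cases:
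\begin{itemize}
\item[(a)] $\im\kappa^2\neq0$;
\item[(b)] the real and imaginary parts of the vector $\boldsymbol{y}\equiv(v_1^2,v_2^2,d)$ are linearly independent.
\end{itemize}
Suppose that the vector $\boldsymbol{\cal F}$ formed by the three invariants is nonzero at all CP-violating points near $M_0$. We derive a contradiction in three steps.

First, fix a small $\epsilon>0$, set $\kappa=0$, and restrict $(v_1,v_2,d)$ to the compact set
\begin{equation}
\Sigma:\qquad v_1^4+v_2^4+d^2=0\;,\qquad |v_1|^4+|v_2|^4+|d|^2=\epsilon^4\;.
\end{equation}
On $\Sigma$ the vectors $\re\boldsymbol y$ and $\im\boldsymbol y$ are orthogonal and have the same nonzero length. Hence (b) holds and $\boldsymbol{\cal F}\ne0$. The rephasings
\begin{equation}\label{eq:U1}
(v_1,v_2,d)\to(e^{\ii\psi}v_1,\,e^{\ii\psi}v_2,\,e^{2\ii\psi}d)
\end{equation}
are WB transformations that preserve $H$. For $\kappa=0$, so are the separate sign changes of $v_1$ and $v_2$. Thus $\boldsymbol{\cal F}$ depends only on $\boldsymbol y$ up to an overall phase, that is, on a point of the projective conic $y_1^2+y_2^2+y_3^2=0$.

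The unit vector $\boldsymbol n$ along $\re\boldsymbol y\times\im\boldsymbol y$ identifies this conic with the sphere $S^2$, and complex conjugation sends $\boldsymbol n$ to $-\boldsymbol n$. So $\boldsymbol{\cal F}/|\boldsymbol{\cal F}|$ defines a continuous map $\phi:S^2\to S^2$ with $\phi(-\boldsymbol n)=-\phi(\boldsymbol n)$. By Borsuk's theorem, every such map has odd degree~\cite{Hatcher}.

Second, let ${\cal T}$ be the quotient of $\Sigma$ by the rephasings in Eq.~(\ref{eq:U1}) alone. It is the curve $d^2=-(v_1^4+v_2^4)$, a double cover of the projective line $[v_1:v_2]$ with four branch points. Hence ${\cal T}$ is a compact Riemann surface of genus one. The projection $p$ from ${\cal T}$ to the conic is holomorphic. A generic point has two preimages, because the four sign choices $(\pm v_1,\pm v_2)$ are identified in pairs by $\psi=\pi$. Therefore
\begin{equation}\label{eq:degree}
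\deg(\phi\circ p)=2\deg\phi\neq0\;.
\end{equation}

Third, we deform the matrices in two stages:
\begin{equation}
M(v_1,v_2,d;\,t\epsilon e^{\ii\pi/4})\;,\quad t:0\to1\;;\qquad
M(sv_1,sv_2,s^2d;\,\epsilon e^{\ii\pi/4})\;,\quad s:1\to0\;.
\end{equation}
All of them stay close to $M_0$. They violate CP, by (b) at $t=0$ and by (a) afterwards. Both stages commute with the rephasings in Eq.~(\ref{eq:U1}), which do not act on $\kappa$. Hence $\boldsymbol{\cal F}/|\boldsymbol{\cal F}|$ provides a homotopy of maps ${\cal T}\to S^2$ from $\phi\circ p$ to a constant. This contradicts Eq.~(\ref{eq:degree}) and proves (A).

The obstruction needs no mass degeneracy. It occurs near a massless neutrino with small mixing angles, so it does not conflict with the three-invariant sets found in Ref.~\cite{YZ1} for the observed angles.

\section{A New Set of Four WB Invariants}\label{sec:new}

We measure $M_l$ and $M$ in any fixed units, so that both are dimensionless. A tilde denotes the adjugate of a matrix. Thus $\widetilde MM=\Det M\cdot\one$, and $\widetilde M$ is polynomial in $M$. Introduce the matrices
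\begin{equation}\label{eq:KN}
K\equiv\sum_{n=0}^{2}M(H^*)^nM^\dagger H^n\;,\qquad N\equiv(2K-\Tr K)\,M\;,
\end{equation}
and the complex numbers
\begin{align}
w_0&\equiv\Det M\;,\nonumber\\
w_1&\equiv\Tr\big[(HMH^*-H^2NH^{*2})\,\widetilde M\big]\;,\nonumber\\
w_2&\equiv\Tr\big[(HMH^{*2}+HNH^{*2})\,\widetilde M\big]\;,\nonumber\\
w_3&\equiv\Tr\big[(H^2MH^{*2}-HNH^*)\,\widetilde M\big]\;.\label{eq:w}
\end{align}
The four invariants are
\begin{align}
{\cal F}_0&\equiv\im\Tr K^2\;, & {\cal F}_1&\equiv\im(w_0^*w_1+w_2^*w_3)\;,\nonumber\\
{\cal F}_2&\equiv\im(w_0^*w_2+w_3^*w_1)\;, & {\cal F}_3&\equiv\im(w_0^*w_3+w_1^*w_2)\;.\label{eq:F}
\end{align}
Under a WB transformation, $K\to UKU^\dagger$, $N\to UNU^{\rm T}$ and $\widetilde M\to(\Det U)^2U^*\widetilde MU^\dagger$. Each $w_a$ thus acquires the same phase $(\Det U)^2$, and the ${\cal F}_a$ are invariant. They are CP-odd, because $K$ and the $w_a$ are conjugated along with $H$ and $M$. Statement (B) now reads:

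\medskip
\noindent{\it For any Hermitian $H$ and any complex symmetric $M$, CP is conserved if and only if ${\cal F}_0={\cal F}_1={\cal F}_2={\cal F}_3=0$. In that case $H$ and $M$ are both real in some WB.}
\medskip

Necessity is automatic. For sufficiency, we assume that the four invariants vanish. We first turn this assumption into a vanishing sum of squares, and then construct the real basis.

\paragraph{Step 1: a common phase.}
The numbers $\pi_{ab}\equiv\im(w_a^*w_b)$ are the $2\times2$ minors of the matrix with rows $(\re w_a)$ and $(\im w_a)$. They obey the Pl\"ucker relation $\pi_{01}\pi_{23}+\pi_{02}\pi_{31}+\pi_{03}\pi_{12}=0$. As in Euler's four-square identity, this gives
\begin{equation}\label{eq:plucker}
{\cal F}_1^2+{\cal F}_2^2+{\cal F}_3^2=\sum_{a<b}\pi_{ab}^2\;.
\end{equation}
All $\pi_{ab}$ therefore vanish, so there is an angle $\theta$ for which all four numbers $e^{-\ii\theta}w_a$ are real. In particular, $e^{-\ii\theta}\Det M$ is real.

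\paragraph{Step 2: a sum of squares.}
Choose a flavor basis, in which $H=\Diag\{h_1,h_2,h_3\}$. From now on $(i,j,k)$ and $(i',j',k')$ denote cyclic permutations of $(1,2,3)$. The imaginary parts of the quartets of $M$ form the real symmetric matrix
\begin{equation}
Q_{kk'}\equiv\im\big(M_{ij'}M_{ji'}M_{ii'}^*M_{jj'}^*\big)\;,
\end{equation}
whose elements are
\begin{equation}\label{eq:Qel}
Q_{kk}=\im\big(M_{ij}^2M_{ii}^*M_{jj}^*\big)\;,\qquad Q_{ij}=\im\big(M_{ij}M_{kk}M_{ik}^*M_{jk}^*\big)\;.
\end{equation}
Such rephasing invariants have been used for CP criteria in Refs.~\cite{SS,FS}.

For a real diagonal matrix $X$, let $\boldsymbol x$ be the vector of its diagonal elements, and let $\boldsymbol h_n$ be the vector belonging to $H^n$. Thus $\boldsymbol h_0=(1,1,1)$. The imaginary part of a quartet changes sign when its two rows, or its two columns, are exchanged. For real diagonal $X,Y,X',Y'$ we therefore have
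\begin{equation}\label{eq:quartet}
\im\Tr\big[MX'M^\dagger X\,MY'M^\dagger Y\big]=(\boldsymbol x\times\boldsymbol y)^{\rm T}Q\,(\boldsymbol x'\times\boldsymbol y')\;.
\end{equation}
Define a real symmetric matrix $\widehat Q$ by
\begin{equation}
\widehat Q_{ab}\equiv\boldsymbol f_a^{\rm T}Q\boldsymbol f_b\;,\qquad
\boldsymbol f_1=\boldsymbol h_0\times\boldsymbol h_1\;,\quad
\boldsymbol f_2=\boldsymbol h_0\times\boldsymbol h_2\;,\quad
\boldsymbol f_3=\boldsymbol h_1\times\boldsymbol h_2\;.
\end{equation}
Expanding $K^2$ and using Eq.~(\ref{eq:quartet}) gives ${\cal F}_0=2\Tr\widehat Q$.

Next, for real diagonal $Z$, put $K_Z\equiv MZM^\dagger Z$ and $N_Z\equiv(2K_Z-\Tr K_Z)M$, so that $N=N_{\one}+N_H+N_{H^2}$. On real diagonal matrices we define the bilinear forms
\begin{equation}\label{eq:PR}
P(X,Y)\equiv\im\big\{e^{-\ii\theta}\Tr[XMY\widetilde M]\big\}\;,\qquad
R_Z(X,Y)\equiv\im\big\{e^{-\ii\theta}\Tr[XN_ZY\widetilde M]\big\}\;.
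\end{equation}
They are symmetric, because $M$, $\widetilde M$ and $N_Z$ are symmetric matrices. They vanish if either argument is $\one$, because $e^{-\ii\theta}\Det M$, $\Tr K_Z$ and $\Tr(XK_Z)$ are real. Appendix~\ref{app} proves that, whenever $e^{-\ii\theta}\Det M$ is real,
\begin{equation}\label{eq:key}
\begin{split}
2\,[\Det(\boldsymbol h_0,\boldsymbol x,\boldsymbol y)]^2\;\boldsymbol z^{\rm T}\widetilde Q\,\boldsymbol z
={}&P(X,X)R_Z(Y,Y)+P(Y,Y)R_Z(X,X)\\
&-2P(X,Y)R_Z(X,Y)\;.
\end{split}
\end{equation}

We combine this identity with two elementary ones,
\begin{gather}
(\boldsymbol a^{\rm T}Q\boldsymbol a)(\boldsymbol b^{\rm T}Q\boldsymbol b)-(\boldsymbol a^{\rm T}Q\boldsymbol b)^2=(\boldsymbol a\times\boldsymbol b)^{\rm T}\widetilde Q\,(\boldsymbol a\times\boldsymbol b)\;,\nonumber\\
(\boldsymbol z\times\boldsymbol x)\times(\boldsymbol z\times\boldsymbol y)=\Det(\boldsymbol z,\boldsymbol x,\boldsymbol y)\,\boldsymbol z\;.\label{eq:elem}
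\end{gather}
They show that the principal $2\times2$ minors of $\widehat Q$ are $\Delta^2\,\boldsymbol h_n^{\rm T}\widetilde Q\boldsymbol h_n$ for $n=0,1,2$, where $\Delta\equiv\Det(\boldsymbol h_0,\boldsymbol h_1,\boldsymbol h_2)$. Set $X=H$ and $Y=H^2$ in Eq.~(\ref{eq:key}), and sum over $Z=\one,H,H^2$. With $R\equiv R_{\one}+R_H+R_{H^2}$, $P_{ab}\equiv P(H^a,H^b)$ and $R_{ab}\equiv R(H^a,H^b)$, the result is
\begin{equation}\label{eq:syzygy}
(\Tr\widehat Q)^2-\Tr\widehat Q^2=P_{11}R_{22}+P_{22}R_{11}-2P_{12}R_{12}\;.
\end{equation}

The reality of $e^{-\ii\theta}w_1$, $e^{-\ii\theta}w_2$ and $e^{-\ii\theta}w_3$ means that $R_{22}=P_{11}$, $R_{12}=-P_{12}$ and $R_{11}=P_{22}$. Together with ${\cal F}_0=0$, this turns Eq.~(\ref{eq:syzygy}) into
\begin{equation}
\Tr\widehat Q^2+P_{11}^2+P_{22}^2+2P_{12}^2=0\;.
\end{equation}
Every term is non-negative, so
\begin{equation}\label{eq:allzero}
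\widehat Q=0\;,\qquad P_{ab}=R_{ab}=0\qquad(a,b=1,2)\;.
\end{equation}
No assumption on the masses or mixing has been made so far.

\paragraph{Step 3: three distinct charged-lepton masses.}
Here $\Delta\neq0$, so the vectors $\boldsymbol f_a$ form a basis and $Q=0$. Moreover, $\one$, $H$ and $H^2$ span all real diagonal matrices, so $P$ vanishes identically. Taking for $X$ and $Y$ the projectors on flavors $i$ and $j$, we find that the three numbers
\begin{equation}\label{eq:u}
u_k\equiv M_{ij}\widetilde M_{ij}=M_{12}M_{23}M_{31}-M_{kk}M_{ij}^2
\end{equation}
are real multiples of $e^{\ii\theta}$. These two facts allow us to make $M$ real by a rephasing $M_{ab}\to e^{\ii(\varphi_a+\varphi_b)}M_{ab}$.

If all three off-diagonal elements are nonzero, we make them real. The conditions $Q_{ij}=0$ in Eq.~(\ref{eq:Qel}) then make the diagonal elements real. Otherwise we relabel the flavors so that $M_{12}=0$, and two cases remain.
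\begin{itemize}
\item $M_{33}\neq0$. We use $\varphi_3$ to make $M_{33}$ real. For $a=1,2$, if $M_{a3}\ne0$ we use $\varphi_a$ to make it real. Then $M_{aa}$ is real too, because $\im(M_{a3}^2M_{aa}^*M_{33}^*)=0$. If $M_{a3}=0$, we use $\varphi_a$ to make $M_{aa}$ real directly.
\item $M_{33}=0$. The remaining elements are $M_{11}$, $M_{22}$, $M_{13}$ and $M_{23}$, and any three of them can be made real together. This suffices if one of the four vanishes. If none does, we make $M_{11}$, $M_{13}$ and $M_{23}$ real. Then $u_1=-M_{11}M_{23}^2$ is real and nonzero, so $u_2=-M_{22}M_{13}^2$ is real, and hence so is $M_{22}$.
\end{itemize}

\paragraph{Step 4: degenerate charged-lepton masses.}
If $H\propto\one$, a WB in which $M$ is real and diagonal makes both matrices real. Otherwise we may write $H=h\one+(h'-h)E$, with $h'\neq h$ and $E=\Diag\{0,0,1\}$. Put $s_n\equiv(H_\nu^nM)_{33}$. Inserting $H^n=h^n\one+(h'^{\,n}-h^n)E$ in Eq.~(\ref{eq:KN}), we obtain
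\begin{equation}
N_{33}=2(1+h^2+h^4)\,s_1+r\,s_0
\end{equation}
with real $r$. Indeed, every term that contains $E$ or $\Tr K$ is a real multiple of $M_{33}=s_0$. Up to the common factor $(h'-h)^2$, the quantities $\widehat Q_{11}$, $P_{11}$ and $R_{11}$ are
\begin{equation}
\im(s_1s_0^*)\;,\qquad \im\big(e^{-\ii\theta}\widetilde M_{33}\,s_0\big)\;,\qquad \im\big(e^{-\ii\theta}\widetilde M_{33}N_{33}\big)\;,
\end{equation}
and all three vanish by Eq.~(\ref{eq:allzero}). Thus $s_0$ and $s_1$ are real multiples of a common phase. If $\Det M\neq0$, then $\widetilde M_{33}=s_{-1}^*\Det M$, so $s_{-1}^*s_0$ and $s_{-1}^*s_1$ are real. In that case $s_{-1}$, $s_0$ and $s_1$ are all real multiples of a common phase.

Now go to a basis with $M=\Diag\{m_1,m_2,m_3\}$ and $m_a\ge0$. There $E=\xi\xi^\dagger$ for a unit vector $\xi$, and
\begin{equation}
s_n=\sum_m m^{2n+1}\sigma_m\;,\qquad \sigma_m\equiv\sum_{a:\,m_a=m}\xi_a^{*2}\;,
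\end{equation}
where $m$ runs over the distinct nonzero neutrino masses. We choose the free phase of $\xi$ so that the $s_n$ just considered are real. This gives linear equations for the $\im\sigma_m$: three if $\Det M\neq0$, and two if $\Det M=0$. The number of unknowns is at most three or two, respectively. The coefficient matrix is of Vandermonde type, so every $\sigma_m$ is real.

Within each massive eigenspace, $\re\xi$ and $\im\xi$ are therefore orthogonal. A real rotation of that eigenspace preserves $M$ and makes each component of $\xi$ either real or imaginary. Multiplying the appropriate basis vectors by $\ii$ makes these components real, and only flips signs in $M$. In the massless eigenspace any unitary transformation preserves $M$, so that part of $\xi$ can be made real as well. Now $H$ and $M$ are both real, which proves (B).

\bigskip

For distinct charged-lepton masses, the same identity yields a much simpler set. In the flavor basis, replace ${\cal F}_0$ by
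\begin{equation}\label{eq:simple0}
{\cal F}_0'\equiv\im\big(M_{ee}M_{\mu\mu}M_{e\mu}^{*2}+M_{\mu\mu}M_{\tau\tau}M_{\mu\tau}^{*2}+M_{\tau\tau}M_{ee}M_{e\tau}^{*2}\big)=-\Tr Q\;,
\end{equation}
and form ${\cal F}'_1$, ${\cal F}'_2$ and ${\cal F}'_3$ as in Eq.~(\ref{eq:F}) from
\begin{equation}\label{eq:simple1}
(w_0',w_1',w_2',w_3')\equiv(\Det M,\,u_1,\,u_2,\,u_3)\;,
\end{equation}
with $u_k$ given in Eq.~(\ref{eq:u}). These are CP-odd rephasing invariants of degrees $4,6,6,6$ in $M$, and they are complete for every $M$. To see this, suppose that they vanish. Step 1 gives a common phase $e^{\ii\theta}$ for the $w'_a$. The form $P$ then vanishes on every pair of different flavor projectors, and also on $\one$, so it vanishes identically. Eq.~(\ref{eq:key}) gives $\widetilde Q=0$. Hence $\Tr Q^2=(\Tr Q)^2-2\Tr\widetilde Q=0$ and $Q=0$, and the rephasing in Step 3 applies.

Finally, the dependence of Eq.~(\ref{eq:F}) on the choice of units can be removed. Rescaling $H$ or $M$ by a positive number does not affect CP conservation. We may therefore evaluate the ${\cal F}_a$ at $H/\Tr H$ and $M/\sqrt{\Tr H_\nu}$ and clear the denominators. Only even total degrees in $M$ and $M^*$ occur, so this produces four polynomials that are homogeneous in $H$ and in $M$ separately. They are still complete, since $\Tr H=0$ or $\Tr H_\nu=0$ means that $M_l$ or $M$ vanishes, and CP is then conserved.

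\section{Summary}\label{sec:summary}

We have answered the question of Ref.~\cite{YZ1} on the whole parameter space of three charged leptons and three Majorana neutrinos.
\begin{itemize}
\item Four conditions suffice. The polynomials in Eq.~(\ref{eq:F}) vanish together exactly when CP is conserved, whatever the masses and mixing angles. For distinct charged-lepton masses, the simpler invariants built from Eqs.~(\ref{eq:simple0}) and (\ref{eq:simple1}) do the same for an arbitrary neutrino mass matrix.
\item Three conditions do not suffice. Any three continuous CP-odd invariants have a common CP-violating zero, even with the charged-lepton masses fixed at their measured values.
\end{itemize}
The minimal number is thus four, for polynomial and for continuous invariants alike, although there are only three phases. Unlike the sets drawn from Eq.~(\ref{eq:old}), the new one can be applied to a model without first checking for mass degeneracies, massless states or texture zeros. We make no claim that the degrees of the polynomials in Eq.~(\ref{eq:F}) are the lowest possible.

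\appendix

\section{Derivation of the Quadratic Identity}\label{app}

Here we prove Eq.~(\ref{eq:key}). Fix $X$ and $Y$, and for two symmetric bilinear forms $A$ and $B$ define
\begin{equation}
\langle A,B\rangle\equiv\tfrac12\big[A(X,X)B(Y,Y)+A(Y,Y)B(X,X)\big]-A(X,Y)B(X,Y)\;.
\end{equation}
The claim is that $[\Det(\boldsymbol h_0,\boldsymbol x,\boldsymbol y)]^2\,\boldsymbol z^{\rm T}\widetilde Q\boldsymbol z=\langle P,R_Z\rangle$.

\paragraph{Invertible $M$ and $Z=\one$.}
Consider the WB-invariant expressions
\begin{align}
A(X,Y)&\equiv\im\Tr\big[XMY^*M^{-1}\big]\;,\nonumber\\
B(X,Y)&\equiv\im\Tr\big[X(2H_\nu-\Tr H_\nu)MY^*M^{-1}\big]\;,\nonumber\\
C(X,Y)&\equiv\im\Tr\big[H_\nu XMY^*M^\dagger\big]\;,
\end{align}
in which $X$ and $Y$ transform like $H$. Since $e^{-\ii\theta}\widetilde M=\pm|\Det M|\,M^{-1}$, we have $\langle P,R_{\one}\rangle=|\Det M|^2\langle A,B\rangle$. By Eq.~(\ref{eq:quartet}), $C(X,Y)=-(\boldsymbol h_0\times\boldsymbol x)^{\rm T}Q(\boldsymbol h_0\times\boldsymbol y)$. Eq.~(\ref{eq:elem}) then gives $\langle C,C\rangle=[\Det(\boldsymbol h_0,\boldsymbol x,\boldsymbol y)]^2\,\boldsymbol h_0^{\rm T}\widetilde Q\boldsymbol h_0$. It remains to show that
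\begin{equation}\label{eq:goal}
\langle C,C\rangle=|\Det M|^2\,\langle A,B\rangle\;.
\end{equation}

We evaluate both sides in the basis $M=\Diag\{m_1,m_2,m_3\}$, where $X$ and $Y$ are commuting Hermitian matrices. Put $\lambda_k=m_k^2$, $\Lambda=\lambda_1+\lambda_2+\lambda_3$, $\Pi=\lambda_1\lambda_2\lambda_3$ and $\delta_k=\lambda_j-\lambda_i$, and define
\begin{equation}
q_k(X,Y)\equiv\frac{\delta_k}{m_im_j}\,\im(X_{ij}Y_{ij})\;.
\end{equation}
For real diagonal $S$ and $S'$ one has $\im\Tr[XSY^*S']=\sum_k(S_jS'_i-S_iS'_j)\im(X_{ij}Y_{ij})$. It follows that
\begin{equation}
A=\sum_kq_k\;,\qquad B=\sum_k(\Lambda-2\lambda_k)\,q_k\;,\qquad C=-\sum_k\frac{\Pi}{\lambda_k}\,q_k\;.
\end{equation}
The difference of the two sides of Eq.~(\ref{eq:goal}) is therefore
\begin{equation}\label{eq:diff}
\sum_{k,l}\left[\frac{\Pi^2}{\lambda_k\lambda_l}-\Pi\,(\Lambda-\lambda_k-\lambda_l)\right]\langle q_k,q_l\rangle\;.
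\end{equation}
The bracket vanishes for $k\neq l$. For $k=l$ it equals $\lambda_i\lambda_j(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)=-\lambda_i\lambda_j\delta_i\delta_j$.

Any two complex numbers obey $\im(a^2)\im(b^2)-[\im(ab)]^2=-[\im(ab^*)]^2$. Hence
\begin{equation}
\langle q_k,q_k\rangle=-\frac{\delta_k^2J_k^2}{\lambda_i\lambda_j}\;,\qquad J_k\equiv\im(X_{ij}Y_{ij}^*)\;.
\end{equation}
The diagonal elements of $[X,Y]=0$ state that $J_1=J_2=J_3\equiv J$. The sum in Eq.~(\ref{eq:diff}) thus equals $J^2\delta_1\delta_2\delta_3(\delta_1+\delta_2+\delta_3)=0$, which proves Eq.~(\ref{eq:goal}).

\paragraph{Invertible $M$ and general $Z$.}
Return to the flavor basis and take $Z$ diagonal and positive. The substitution $M\to Z^{1/2}MZ^{1/2}$ does not change the phase of $\Det M$, and it gives
\begin{equation}
Q\to(\Det Z)^2Z^{-1}QZ^{-1}\;,\quad
\widetilde M\to(\Det Z)\,Z^{-1/2}\widetilde MZ^{-1/2}\;,\quad
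N_{\one}\to Z^{1/2}N_ZZ^{1/2}\;.
\end{equation}
Consequently $\widetilde Q\to(\Det Z)^2Z\widetilde QZ$, $P\to(\Det Z)P$ and $R_{\one}\to(\Det Z)R_Z$. Applying the case already proved to the new matrix and cancelling $(\Det Z)^2$, we obtain Eq.~(\ref{eq:key}) for positive $Z$. Both sides are polynomial in $\boldsymbol z$, so the identity holds for every real diagonal $Z$.

\paragraph{Singular $M$.}
If $\Det M=0$, the angle $\theta$ is arbitrary. Write $M=U\Diag\{m_1,m_2,m_3\}U^{\rm T}$ with $U$ unitary. Replace each vanishing mass by a complex number of modulus $\epsilon$, choosing the phases so that the determinant has argument $\theta$. Eq.~(\ref{eq:key}) holds for the resulting invertible matrix. At fixed $\theta$ both sides are continuous in $M$, so the identity survives the limit $\epsilon\to0$.

\end{document}
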